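# Stable Delaunay Edges and Inscribed Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Delaunay edge $pq$ of a planar point set is *$\alpha$-stable* if both $p$ and $q$ see its dual Voronoi edge at an angle of at least $\alpha$. Let $Q$ be a convex set lying between the disks of radii $\cos\alpha$ and $1$ about the origin. Agarwal, Gao, Guibas, Kaplan, Rubin, and Sharir proved that an edge that is $11\alpha$-stable under one of the Euclidean distance and the $Q$-distance is $\alpha$-stable under the other. We give a short, elementary proof, which rests on the observation that the inscribed angle theorem holds in $Q$ with an error of at most $3\alpha$. The argument treats both directions at once, needs neither strict convexity nor general position, and lowers the constant from $11$ to $7$.

## 1 Introduction

Let $P$ be a finite set of points in the plane, and let $Q$ be a compact convex set with the origin $o$ in its interior. The set $Q$ defines the *convex distance function*
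$$d_Q(x,y)=\min\{\lambda\ge 0 \mid y\in x+\lambda Q\},$$
and with it a Voronoi diagram and a Delaunay graph of $P$ [5]. The Voronoi edge of two points $p,q\in P$ is
$$e^Q_{pq}=\{x \mid d_Q(x,p)=d_Q(x,q)\le d_Q(x,r)\text{ for all } r\in P\}.$$
Let $\sigma^Q_{pq}$ be the angle at which $p$ sees $e^Q_{pq}$, or $0$ if there is no such edge (Section 2 gives the exact definition). For $\alpha>0$, the edge $pq$ is *$\alpha$-stable* under $d_Q$ if $\min\{\sigma^Q_{pq},\sigma^Q_{qp}\}\ge\alpha$. When $Q$ is the unit disk $D$ we get the Euclidean notions. The two angles are then equal, and we denote them by $\sigma_{pq}$.

For $0\le\alpha<\pi/2$, we call $Q$ *$\alpha$-close* to $D$ if $(\cos\alpha)D\subseteq Q\subseteq D$. Replacing $D$ by such a set can change the Delaunay graph, however small $\alpha>0$ is. The question is which edges survive.

**Related work.** Stable edges were introduced by Agarwal et al. [1, 2], who sought a large part of the Delaunay triangulation that changes only a nearly quadratic number of times as the points move. Their main theorem [1, Theorem 1.1] states that if $Q$ is $\alpha$-close to $D$, then every edge that is $11\alpha$-stable under one of the two distances is $\alpha$-stable under the other.

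Their proof, which has a precursor in [2], is the only one we know of. It starts from three estimates on supporting lines of $Q$. These are used to exclude a third crossing between the boundaries of a copy of $Q$ and a disk, which places part of the copy inside the disk. Each direction of the theorem then gets its own existence argument and its own emptiness argument. Regular polygons are analyzed separately, with better constants, and that analysis is combined with the kinetic data structure of [3]. Boissonnat, Dyer, and Ghosh [4] study a different notion of stability of Delaunay triangulations under changes of the metric, which we do not use.

**Our results.** We prove the theorem of [1] in the following stronger form.

**Theorem 1.1.** *Let $P$ be a finite set in $\mathbb R^2$, let $0<\alpha<\pi/2$, and let $Q$ be a compact convex set that is $\alpha$-close to $D$. Then*
$$|\sigma^Q_{pq}-\sigma_{pq}|\le 6\alpha$$
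*for every ordered pair of distinct points $p,q\in P$. In particular:*

*(i) every $7\alpha$-stable Euclidean Delaunay edge is $\alpha$-stable under $d_Q$;*

*(ii) every $7\alpha$-stable Delaunay edge under $d_Q$ is $\alpha$-stable under the Euclidean norm.*

(For $\alpha\ge\pi/2$, statements (i) and (ii) are vacuous, as $7\alpha>2\pi$.)

The idea is to avoid comparing a copy of $Q$ with a disk. Euclid's proof of the inscribed angle theorem [6] needs only that each chord forms an isosceles triangle with the center. In $Q$ these triangles are nearly isosceles, so the same proof works with a small error. Hence the angle $\angle prq$ tells us, up to that error, which copies of $Q$ through $p$ and $q$ contain $r$, and this angle does not depend on $Q$.

Two ingredients of our first claim are taken from [1, Claims 4.1–4.3]: prolonging a chord of $Q$ to the unit circle, and bounding the angle between a normal and a radius. The formula for $\sigma_{pq}$ in terms of opposite angles also appears in [1, 2]. We prove everything that Theorem 1.1 needs.

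Section 2 fixes the terminology, and Section 3 contains the proof. Section 4 derives the results of [1] on regular polygons and moving points as corollaries.

## 2 Preliminaries

We use one standard fact about a compact convex set $K$: if $x\in\operatorname{int}K$ and $y\in K$, then all points of the segment $xy$, except possibly $y$, lie in $\operatorname{int}K$. In particular, a ray from an interior point meets $\partial K$ exactly once.

**Placements.** A *copy* of $Q$ is a set $K=c+\lambda Q$ with $\lambda>0$, and $c$ is its *center*. It is *empty* if no point of $P$ lies in its interior. Thus $e^Q_{pq}$ consists of the centers of the empty copies that have $p$ and $q$ on their boundary.

Fix $p$ and $q$. A *placement* is a copy $K$ such that $p,q\in\partial K$ and the open segment $pq$ lies in $\operatorname{int}K$. The interior of a placement meets the line $pq$ in exactly this open segment.

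**Tilts.** Refer to the two sides of the line $pq$ as *above* and *below*. The *tilt* of a placement with center $c$ is the angle $\angle cpq$, taken with a minus sign if $c$ is below the line. Let $\Theta^Q$ be the set of tilts of the empty placements. It records the rays from $p$ that cross $e^Q_{pq}$, and
$$\sigma^Q_{pq}=\sup\Theta^Q-\inf\Theta^Q,$$
with $\sigma^Q_{pq}=0$ if $\Theta^Q=\emptyset$.

**Remark.** The condition on the open segment is automatic unless $pq$ is parallel to a straight piece of $\partial Q$. In that case, [1, Section 2] counts only those rays from $p$ that contain the center of exactly one copy touching $p$ and $q$. Our convention is the same. Indeed, the copies that touch $p$ and are centered on a given ray from $p$ are obtained from one another by scaling about $p$. Scaling a placement about $p$ moves $q$ off its boundary, so each tilt belongs to at most one placement. If instead $pq\subset\partial K$, then every enlargement of $K$ about $p$ still touches $q$.

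## 3 Stability under Nearly Circular Shapes

Throughout this section $Q$ is $\alpha$-close to $D$, with $0\le\alpha<\pi/2$. We allow $\alpha=0$ so that the Euclidean case is included. We begin by showing that every chord forms a nearly isosceles triangle with the center.

**Claim 3.1.** *For any two distinct points $a,b\in\partial Q$, we have $|\angle oab-\angle oba|\le2\alpha$.*

*Proof.* If $o$ is on the line $ab$, then it lies between $a$ and $b$, and both angles are $0$. Otherwise, prolong $ab$ beyond $a$ and beyond $b$ to a chord $a'b'$ of $D$. The triangle $oa'b'$ is isosceles; let $\beta$ be its base angle. By the exterior angle theorem,
$$\angle oab=\beta+\angle aoa',\qquad \angle oba=\beta+\angle bob'.$$
By symmetry, it suffices to show that $\angle aoa'\le2\alpha$.

Let $\nu$ be an outer unit normal of $Q$ at $a$. Since $b$ and $(\cos\alpha)\nu$ belong to $Q$, and $a$ lies on the segment $a'b$,
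$$\langle a',\nu\rangle\ge\langle a,\nu\rangle\ge\cos\alpha .$$
The vectors $a$ and $a'$ have length at most $1$, so each makes an angle of at most $\alpha$ with $\nu$. $\square$

Next comes the approximate inscribed angle theorem.

**Claim 3.2.** *Let $p,q,r$ be non-collinear points of $\partial Q$. Let $\theta$ be the angle $\angle opq$, taken with a minus sign if the line $pq$ separates $o$ from $r$. Then*
$$\left|\angle prq+\theta-\frac\pi2\right|\le3\alpha .$$

*Proof.* For each ordering $x,y,z$ of the three points, let $\theta_{xy}$ be the angle $\angle oxy$, taken with a minus sign if the line $xy$ separates $o$ from $z$. Thus $\theta=\theta_{pq}$. The numbers $\theta_{xy}$ and $\theta_{yx}$ have the same sign, so $|\theta_{xy}-\theta_{yx}|\le2\alpha$ by Claim 3.1.

The angle of the triangle at $x$ equals $\theta_{xy}+\theta_{xz}$. Indeed, the lines $xy$ and $xz$ form four wedges, and this identity holds unless $o$ lies in the closed wedge opposite to the one containing the triangle. That cannot happen, because a supporting line of $Q$ at $x$ separates this wedge from $\operatorname{int}Q$.

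Hence the six numbers $\theta_{xy}$ add up to $\pi$, and $\angle prq=\theta_{rp}+\theta_{rq}$. It follows that
$$2(\angle prq+\theta)-\pi=(\theta_{pq}-\theta_{qp})+(\theta_{rp}-\theta_{pr})+(\theta_{rq}-\theta_{qr}),$$
and the right-hand side has absolute value at most $6\alpha$. $\square$

Since it involves only angles, Claim 3.2 applies to any copy of $Q$, with the center of the copy in the role of $o$.

Now fix $p,q\in P$. Let $\mu^+$ be the largest angle $\angle prq$ over the points $r\in P$ above the line $pq$, or $0$ if there are none. Define $\mu^-$ in the same way from the points below the line, and put
$$\theta^-=\mu^--\frac\pi2,\qquad \theta^+=\frac\pi2-\mu^+ .$$
These two numbers do not depend on $Q$, yet they nearly determine $\Theta^Q$. (An interval with reversed endpoints is understood to be empty.)

**Lemma 3.3.** *If no point of $P$ lies on the open segment $pq$, then*
$$(\theta^-+3\alpha,\ \theta^+-3\alpha)\ \subseteq\ \Theta^Q\ \subseteq\ [\theta^--3\alpha,\ \theta^++3\alpha].$$

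*Proof.* Let $K$ be a placement with tilt $\theta$, and let $r$ be any point of the plane above the line $pq$. The ray from the midpoint of $pq$ through $r$ meets $\partial K$ at a single point $r'$. As a point moves outward along this ray, the angle at which it sees $pq$ decreases. Claim 3.2, applied to $p,q,r'$, therefore gives
$$r\in\operatorname{int}K\ \Longrightarrow\ \angle prq\ge\frac\pi2-\theta-3\alpha, \tag{1}$$
$$r\notin\operatorname{int}K\ \Longrightarrow\ \angle prq\le\frac\pi2-\theta+3\alpha. \tag{2}$$
For points below the line, the same holds with $-\theta$ in place of $\theta$.

*The right inclusion.* If $K$ is empty, then (2) yields $\mu^+\le\pi/2-\theta+3\alpha$. (If $P$ has no point above the line, apply (2) to any point above the line and outside $K$.) That is, $\theta\le\theta^++3\alpha$. Symmetrically, $\theta\ge\theta^--3\alpha$.

*The left inclusion.* Let $\theta^-+3\alpha<\theta<\theta^+-3\alpha$. Then $|\theta|<\pi/2-\alpha$. Choose $a\in\partial Q$ so that $\vec{ao}$ makes the signed angle $\theta$ with $\vec{pq}$. The ray from $a$ in direction $\vec{pq}$ passes at distance $\|a\|\sin|\theta|<\cos\alpha$ from $o$. So it enters $\operatorname{int}Q$, and it leaves $Q$ at some point $b$. Translating and scaling $Q$ so that $a,b$ go to $p,q$, we obtain a placement $K$ with tilt $\theta$.

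If a point of $P$ above the line were in $\operatorname{int}K$, then (1) would give $\mu^+\ge\pi/2-\theta-3\alpha$, contrary to $\theta<\theta^+-3\alpha$. Points below the line are excluded symmetrically, and points on the line are excluded by the hypothesis. Hence $K$ is empty, and $\theta\in\Theta^Q$. $\square$

**Proof of Theorem 1.1.** If a point of $P$ lies on the open segment $pq$, then no placement of $Q$ or of $D$ is empty, so $\sigma^Q_{pq}=\sigma_{pq}=0$. Otherwise put $s=\theta^+-\theta^-$. By Lemma 3.3,
$$\max\{s-6\alpha,\,0\}\le\sigma^Q_{pq}\le\max\{s+6\alpha,\,0\}.$$
The same lemma, for $D$ and $\alpha=0$, gives $\sigma_{pq}=\max\{s,0\}$. Hence $|\sigma^Q_{pq}-\sigma_{pq}|\le6\alpha$. Statements (i) and (ii) follow by applying this bound to both $(p,q)$ and $(q,p)$. $\square$

## 4 Regular Polygons and Euclidean SDGs

Let $Q$ now be a regular $k$-gon inscribed in $D$, and put $\delta=2\pi/k$. Then $Q$ is $(\delta/2)$-close to $D$, so Theorem 1.1 gives $|\sigma^Q_{pq}-\sigma_{pq}|\le3\delta$. This implies the following version of [1, Theorem 3.4], where the constants in the two directions are $4$ and $6$.

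**Corollary 4.1.** *If $k\ge2\pi/\alpha$, then every edge that is $4\alpha$-stable under one of $d_Q$ and the Euclidean norm is $\alpha$-stable under the other.*

An *$(\alpha',\alpha)$-stable Delaunay graph* (SDG) is a graph of $\alpha$-stable Euclidean Delaunay edges that includes all the $\alpha'$-stable ones. As in [1], we maintain such a graph by counting breakpoints. A *breakpoint* of $e^Q_{pq}$ is the center of an empty placement that has a vertex at $p$ or at $q$.

We use the kinetic data structure (KDS) of Agarwal, Kaplan, Rubin, and Sharir [3] as a black box, in the form used in [1, Section 3]. For even $k$, and for $n$ points in generic algebraic motion of bounded degree, it maintains the Delaunay graph under $d_Q$ and the number of breakpoints of each Voronoi edge. It has linear size and handles $O(k^4n\lambda_t(n))$ events, in $O(\log n)$ time each. Here $\lambda_t(n)$ is the Davenport–Schinzel function, and $t$ depends only on the degree of the motion.

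**Corollary 4.2** ([1, Theorem 1.2]). *For such a motion and any $0<\alpha<\pi$, a KDS of linear size maintains an $(8\alpha,\alpha)$-SDG with $O(\alpha^{-4}n\lambda_t(n))$ events, each handled in $O(\log n)$ time.*

*Proof.* Let $k$ be the least even integer that is at least $4\pi/\alpha$, so that $\delta\le\alpha/2$. Let $m_p$ be the number of empty placements with a vertex at $p$, and define $m_q$ likewise.

A placement has a vertex at $p$ exactly when its tilt lies in a certain translate of $\delta\mathbb Z$, and each tilt belongs to at most one placement. By Lemma 3.3, $\Theta^Q$ contains an open interval of length $\sigma_{pq}-3\delta$ (if this is positive) and lies in a closed interval of length $\sigma_{pq}+3\delta$. Hence $|m_p\delta-\sigma_{pq}|\le4\delta$. The same holds for $m_q$, and both bounds are trivial if the open segment $pq$ meets $P$.

In general position, $pq$ is not parallel to an edge or a diagonal of $Q$. Then $e^Q_{pq}$ has $m=m_p+m_q$ breakpoints, and $|m\delta/2-\sigma_{pq}|\le4\delta$. Keep the edges for which $m\delta/2\ge\alpha+4\delta$. Every kept edge is $\alpha$-stable. Every $(\alpha+8\delta)$-stable edge is kept, and $\alpha+8\delta<8\alpha$. $\square$

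## 5 Conclusion

The transfer of stability between the Euclidean norm and a nearby convex distance function comes down to one inequality about a triangle inscribed in $Q$, namely Claim 3.2.

The constant in that inequality cannot be lowered. Take a regular $k$-gon, with $\alpha=\pi/k$. Let $q$ be a vertex, and put $p$ and $r$ on its two incident edges, at distances $\varepsilon$ and $\varepsilon^2$ from $q$. As $\varepsilon\to0$, we have $\angle prq\to2\alpha$ and $\theta\to\pi/2+\alpha$.

This example does not show that the constant $7$ in Theorem 1.1 is optimal, since stability involves both ends of the Voronoi edge and both of $p$ and $q$. We leave open the best constants in (i) and (ii), which need not be equal.
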